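\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{Packing non-planar graphs into complete\\ and complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi(G)$ be the coarseness of $G$, the largest number of edge-disjoint
non-planar subgraphs of $G$. We determine $\xi(K_{m,n})$ for all but finitely
many pairs $(m,n)$ in the two residue classes modulo $3$ left open by Beineke
and Guy (1969), where the known bounds differed by a linear term. We also
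determine $\xi(K_n)$ for every $n\geq 19$. This settles the cases $n=21,24,27$
and all but one member of the infinite family $n\equiv 7\pmod 9$ left open by
Guy and Beineke (1968).

The proof first packs subdivided Kuratowski graphs that correct the degrees
modulo $3$, and then decomposes the remainder by means of trades over
$\mathbb F_3$.
\end{abstract}

\section{Introduction}

The \emph{coarseness} $\xi(G)$ of a graph $G$ is the maximum number of pairwise
edge-disjoint non-planar subgraphs of $G$. This parameter was introduced by
Erd\H{o}s as a packing counterpart of the thickness; see~\cite{bc}
and~\cite[Chapter~11]{harary}. By Kuratowski's theorem, the subgraphs may be
taken to be subdivisions of $K_5$ or $K_{3,3}$. In particular
$\xi(G)\leq e(G)/9$, with equality only if $G$ decomposes into copies of
$K_{3,3}$.

Such a decomposition forces all degrees to be multiples of $3$. A vertex of any
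other degree must be a subdividing vertex, a branch vertex of a subdivided
$K_5$, or an end of an unused edge. Each of these possibilities wastes edges,
and the difficulty is to find the cheapest way of combining them. For complete
graphs, this was done in most cases in 1968.

\begin{theorem}[Guy and Beineke~\cite{gb}]\label{thm:gb}
Let $n\geq 19$ and let $\rho\in\{0,1,2\}$ be the residue of $n-1$ modulo $3$.
If $n\notin\{21,24,27\}$ and $n\not\equiv 7\pmod 9$, then
\begin{equation}\label{eq:complete}
\xi(K_n)=\fl{\frac{5\binom n2-\rho n}{45}}.
\end{equation}
\end{theorem}

The result is usually written as three formulas, one for each value of $\rho$.
Guy and Beineke also found $\xi(K_n)$ for all $n\leq 18$ other than $13$, $16$
and $18$, and in each unresolved case they narrowed the answer down to two
consecutive values. Less is known about complete bipartite graphs.

\begin{theorem}[Beineke and Guy~\cite{bg}]\label{thm:bg}
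Let $r,s\geq 1$ and $d,e\in\{0,1\}$. Then
\[
\xi(K_{3r+d,3s+e})=rs+\min\{\fl{er/3},\fl{ds/3}\}
\quad\text{and}\quad
\xi(K_{3r+2,3s})=rs+\fl{s/3}.
\]
\end{theorem}

This leaves the graphs $K_{3r+2,3s+2}$ and $K_{3r+2,3s+1}$. For these, Beineke
and Guy obtained upper and lower bounds which in general differ by a linear
term. For instance, they placed $\xi(K_{3r+2,3r+2})-r^2$ between about $7r/9$
and about $32r/39$. To our knowledge, neither these gaps nor those in
Theorem~\ref{thm:gb} have been narrowed since. Our main result gives the exact
answer for both families.

\begin{theorem}\label{thm:main}
The following hold for all but finitely many pairs $(r,s)$ of positive
integers.
\begin{enumerate}[(i)]
\item If $r\leq s$, then
\[
\xi(K_{3r+2,3s+2})=rs+\fl{\min\Big\{\frac{16r+16s+4}{39},\
\frac{16r+12s+4}{33},\ \frac{7r+4s+2}{12}\Big\}}.
\]
\item We have
\[
\xi(K_{3r+2,3s+1})=rs+\fl{\min\Big\{\frac{2s}{3},\ \frac{r+4s}{9},\
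\frac{7r+8s+2}{24}\Big\}}.
\]
\end{enumerate}
\end{theorem}

The first term of each minimum is an upper bound from~\cite{bg}. Each of the
six terms is the smallest one for some interval of ratios $s/r$, so the upper
bounds of Beineke and Guy have to be improved as well as their constructions.
Theorems~\ref{thm:bg} and~\ref{thm:main} together give the coarseness of all
but finitely many complete bipartite graphs.

For complete graphs, we show that the excluded cases of Theorem~\ref{thm:gb}
are not exceptions: the larger of the two candidate values is the correct one.

\begin{theorem}\label{thm:complete}
Formula~\eqref{eq:complete} holds for every $n\geq 19$. In particular,
$\xi(K_{21})=22$, $\xi(K_{24})=29$, $\xi(K_{27})=37$, and
$\xi(K_{9r+7})=(9r^2+13r+4)/2$ for all $r\geq 2$.
\end{theorem}

What remains of the two problems is finite, but we do not resolve it. The
values $\xi(K_{13})$, $\xi(K_{16})$ and $\xi(K_{18})$ are still unknown. Also,
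our proof gives no useful bound on the exceptional pairs in
Theorem~\ref{thm:main}, although the stated expressions are upper bounds for
all $r$ and $s$.

We close with some related work. The maximum number of edge-disjoint copies of
one fixed graph in a large complete graph was determined by Caro and
Yuster~\cite{cy}. General decomposition theorems, such as that of Barber,
K\"uhn, Lo and Osthus~\cite{bklo}, could be used to treat $K_{9r+7}$ for very
large $r$, whereas our construction is explicit and starts at $r=2$. The
coarseness of hypercubes was studied by Hartman~\cite{hartman}, and an
outerplanar analogue by Fink and Guy~\cite{fg}.

\subsection*{Notation}

The vertices in the two classes of a bipartite graph are called \emph{rows} and
\emph{columns}; the graph $K_{m,n}$ has $m$ rows and $n$ columns. The
\emph{residue} of a vertex in a graph is its degree modulo $3$, taken in
$\{0,1,2\}$. A \emph{Kuratowski graph} is a subdivision of $K_5$ or $K_{3,3}$.
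All congruences are modulo $3$ unless stated otherwise.

\section{Preliminaries}

As in~\cite{gb,bg}, our upper bounds come from counting degrees modulo $3$. It
is convenient to treat unused edges and non-planar subgraphs alike.

\begin{definition}
A \emph{piece} is a single edge or a Kuratowski graph. The \emph{waste} $w(P)$
of a piece $P$ is $1$ if $P$ is an edge, and $e(P)-9$ otherwise.
\end{definition}

Thus, if the least total waste of a decomposition of $G$ into pieces is $W$,
then
\begin{equation}\label{eq:waste}
9\,\xi(G)=e(G)-W.
\end{equation}

For a piece $P$ whose vertices are divided into rows and columns, let $a(P)$ be
the sum of the residues of its rows and let $b(P)$ be the sum of the residues
of its columns. Let $a^*(P)$ be the number of rows of residue $1$ plus half the
number of rows of residue $2$, so that $a^*\leq a$.

We need names for a few pieces. Let $E$ be the single edge. For
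$0\leq i\leq5$, let $Q_i$ be obtained from $K_5$ by declaring $i$ vertices to
be rows and the others to be columns, and subdividing once each edge that joins
two rows or two columns. Let $T$ be obtained from $K_{3,3}$ as follows: one side
consists of three rows, the other consists of two columns and a row $y$, and
each of the three edges at $y$ is subdivided by a column. The parameters of
these pieces are:
\[
\begin{array}{c|ccccccccc}
 & E & K_{3,3} & T & Q_0 & Q_1 & Q_2 & Q_3 & Q_4 & Q_5\\ \hline
w   & 1&0&3&11&7&5&5&7&11\\
a   & 1&0&0&20&13&8&5&4&5\\
a^* & 1&0&0&5&4&7/2&7/2&4&5\\
b   & 1&0&6&5&4&5&8&13&20
\end{array}
\]

\begin{lemma}\label{lem:ineq}
Every bipartite piece satisfies
\[
5a+5b\leq 13w,\quad 3a+5b\leq 11w,\quad a+4b\leq 8w,\quad
a^*\leq w,\quad 2a^*+b\leq 3w.
\]
\end{lemma}

\begin{proof}
The inequalities hold for the pieces in the table. A bipartite subdivision of
$K_5$ in which $i$ branch vertices are rows has at least $\binom{5-i}{2}$ rows
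and at least $\binom i2$ columns of degree $2$. So the vector $(w,a,a^*,b)$ of
any bipartite Kuratowski graph is that of $K_{3,3}$ or of some $Q_i$, plus one
of the vectors $(1,2,1/2,0)$ and $(1,0,0,2)$ for each further vertex of degree
$2$. Both of these vectors satisfy the five inequalities.
\end{proof}

Next we record three packings with five rows.

\begin{lemma}\label{lem:five}
We have $\xi(K_{5,9})\geq4$, $\xi(K_{5,25})\geq 11$ and $\xi(K_{5,32})\geq14$.
Moreover, for every pair $e$ of rows, $K_{5,9}$ contains three edge-disjoint
copies of $T$ in whose union three columns have neighbourhood $e$ and the other
six have degree $5$.
\end{lemma}

\begin{proof}
Let the rows be $1,\dotsc,5$. Say that a column has \emph{type} $xy$ if it
subdivides an edge between the rows $x$ and $y$; its other three edges are then
still available. Write $Q(y)$ for a copy of $Q_4$ that avoids the row $y$. It
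uses one new column as a branch vertex, and six new columns whose types are the
pairs avoiding $y$. Write $T(y,z)$ for a copy of $T$ that avoids the row $z$
and has its subdivided edges at $y$. It uses three new columns, of types $xy$
with $x\notin\{y,z\}$, and it takes two columns of type $yz$ as branch
vertices. Three columns of one type that are not used as branch vertices give a
copy of $K_{3,3}$.

The pieces $T(1,3),T(1,4),T(1,5)$ create three columns of type $12$ and two of
each of the types $13,14,15$. The latter serve as branch vertices and the former
give a $K_{3,3}$. This proves both statements about $K_{5,9}$.

The pieces $Q(5),T(1,2),T(2,3),T(3,4),T(4,1),T(5,1),T(5,2)$ create two columns
of each of the types $12,23,34,14,15,25$ and three of each of the other four
types. We obtain $7+4$ subgraphs on $25$ columns.

Finally, take $Q(4)$, $Q(5)$ and the six pieces $T(y,z)$ with $y\leq3<z$. They
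create two columns of each of these six types $yz$ and six of each of the types
$12,13,23$. We obtain $8+6$ subgraphs on $32$ columns.
\end{proof}

Our last tool completes a packing once the degrees have been corrected. We
defer its proof to Section~\ref{sec:decomp}. For classes of comparable size,
part~(1) also follows from the general theory of Keevash~\cite{keevash}; our
argument is elementary. Call a graph \emph{divisible} if all of its degrees are
multiples of $3$ and its number of edges is a multiple of $9$.

\begin{lemma}\label{lem:decomp}
For all $\Delta\geq1$ and $k\geq7$ there exist $C_1(\Delta)$ and $C_2(k)$ such
that a divisible bipartite graph $G$ decomposes into copies of $K_{3,3}$
whenever one of the following holds:
\begin{enumerate}[(1)]
\item both classes have size at least $C_1(\Delta)$, and every vertex has at
most $\Delta$ non-neighbours in the other class;
\item there are exactly $k$ rows, and for every set $U$ of six rows there are
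$C_2(k)$ columns which have the same neighbourhood, and this neighbourhood
contains $U$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

Let $m=3r+2$. In case (i), let $n=3s+2\geq m$ and $\mu=2m$. In case (ii), let
$n=3s+1$ and $\mu=m$. Define
\[
\omega=\begin{cases}
\max\big\{\frac{10(m+n)}{13},\ \frac{6m+10n}{11},\ \frac\mu8+n\big\}
 &\text{in case (i)},\\[1ex]
\max\big\{m,\ \frac{2(m+n)}3,\ \frac\mu8+n\big\}&\text{in case (ii)}.
\end{cases}
\]
Substituting for $m$ and $n$ shows that the theorem asserts
\[
\xi(K_{m,n})=N:=\fl{(mn-\omega)/9}.
\]
Put $W:=mn-9N$. Then
\begin{equation}\label{eq:W}
\omega\leq W<\omega+9\qquad\text{and}\qquad W\equiv\mu\equiv 2n.
\end{equation}
In both cases, the last term in the definition of $\omega$ is the largest when
$n\geq 13\mu/8$. In case (ii), the first term is the largest when $m\geq2n$.

After proving the upper bound and making some reductions, we construct the
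packing in three phases. We first choose a list of pieces of total waste $W$,
then pack these pieces so that the rest of $K_{m,n}$ is divisible, and finally
decompose the rest into copies of $K_{3,3}$.

\subsection{Preparations}

\begin{claim}
We have $\xi(K_{m,n})\leq N$.
\end{claim}

\begin{proof}
Consider any decomposition of $K_{m,n}$ into pieces. At each vertex, the
residues in the pieces add up to the degree modulo $3$. As $m\equiv2$, every
column contributes at least $2$ to $\sum b$, so $\sum b\geq 2n$. In case (i) we
similarly have $\sum a\geq2m$. In case (ii), every row has residue $1$ in some
piece or residue $2$ in at least two pieces, so $\sum a\geq\sum a^*\geq m$. By
Lemma~\ref{lem:ineq}, the total waste is at least each of the three terms
defining $\omega$. Now apply~\eqref{eq:waste}.
\end{proof}

Let $m_0$ be a sufficiently large absolute constant. All but finitely many
pairs $(m,n)$ are in one of the following situations:
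\begin{enumerate}[(A)]
\item $m,n\geq m_0$;
\item $m<m_0$, and $n$ is sufficiently large in terms of $m_0$;
\item $n<m_0$, and $m$ is sufficiently large in terms of $m_0$.
\end{enumerate}

We first dispose of (C), which occurs only in case (ii). Here $\omega=m$, so
$W=m+3j$ with $j\in\{0,1,2\}$. If $n=4$, then $N=\fl{m/3}$ and the lower bound
is trivial. Let $n\geq7$. Since $W\equiv2n$, we can write $W$ as a sum of $n$
nearly equal integers, each congruent to $2$. Let $H\subseteq K_{m,n}$ have
these as its column degrees, with $j$ rows of degree $4$ and all other rows of
degree $1$. Removing the edges of $H$ leaves a divisible graph with $9N$ edges.
For every column, many rows are adjacent in this graph to exactly the other
columns. So Lemma~\ref{lem:decomp}(2), with rows and columns interchanged,
gives $N$ copies of $K_{3,3}$.

Next, suppose that $m=5$ in (B). For $n=9k+1$, $9k+2$, $9k+4$, $9k+5$, $9k+7$,
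$9k+8$, the value of $N$ is $4k$, $4k$, $4k+1$, $4k+2$, $4k+3$, $4k+3$,
respectively. These values are attained by splitting the columns into groups of
nine, at most one group of $3$, $25$ or $32$, and at most two unused columns,
and applying Lemma~\ref{lem:five}. Hence we may assume $m\geq8$ in (B).

Finally, we make two reductions in (A). If $n-9\geq13\mu/8$, then deleting nine
columns lowers $N$ by $m-1$, while
$\xi(K_{m,9})\geq\xi(K_{5,9})+\xi(K_{m-5,9})\geq m-1$. If $m-3\geq2n$, which
can only happen in case (ii), then deleting three rows lowers $N$ by $(n-1)/3$,
and $\xi(K_{3,n})\geq(n-1)/3$. Neither step leaves situation (A). By induction,
we may therefore assume that in (A),
\begin{equation}\label{eq:ratio}
n<13\mu/8+9\qquad\text{and}\qquad m<2n+3.
\end{equation}
The second inequality also holds in (B).

\subsection{Phase I: choosing the pieces}

We choose a list of pieces of total waste $W$, writing $a$ and $b$ for the
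totals of $a(P)$ and $b(P)$ over the list. In each of the following three
ranges we will have $a=\mu$.

\emph{Range 1: $W<\mu$.} This happens only in case (i). Write $W=5k+\ell$ with
$0\leq\ell\leq4$, and let $x=(2m-W)/3$, which is an integer by~\eqref{eq:W}.
Since $13W\geq10(m+n)\geq20m$, we have $x\leq W/10\leq k$. Take $x$ copies of
$Q_2$, $k-x$ copies of $Q_3$ and $\ell$ copies of $E$. Then $a=W+3x=2m$ and
\[
5a+5b=13W-3\ell\geq10m+10n-12.
\]

\emph{Range 2: $\mu\leq W\leq7\mu/4$.} Take $z=(W-\mu)/3$ copies of $Q_4$, and
let $c=W-7z=(7\mu-4W)/3\geq0$. In case (i), write $c=5k+\ell$ with
$0\leq\ell\leq4$, and add $k$ copies of $Q_3$ and $\ell$ copies of $E$. In case
(ii), add $c$ copies of $E$. Either way $a=4z+c=\mu$. In the two cases,
respectively,
\[
3a+5b=11W-3\ell\geq6m+10n-12\qquad\text{and}\qquad 2a+b=3W\geq2m+2n.
\]

\emph{Range 3: $W>7\mu/4$.} Write $\mu=4z+\ell$ with $0\leq\ell\leq3$, and let
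$\tau=(W-7z-\ell)/3$. This is a positive integer, because
$7z+\ell\leq7\mu/4$ and $7z+\ell\equiv\mu\equiv W$. Take $z$ copies of $Q_4$,
$\ell$ copies of $E$ and $\tau$ copies of $T$. Then $a=\mu$ and
\[
a+4b=8W-3\ell\geq\mu+8n-9.
\]

\begin{claim}\label{claim:list}
We have $b=2n+3j$ for an integer $0\leq j\leq9$. In situation (A), the list
contains at most six copies of $T$.
\end{claim}

\begin{proof}
In every range, the displayed inequality gives $b>2n-3$. Each piece in the
table has $b\equiv w$, so $b\equiv W\equiv2n$. Hence $b=2n+3j$ with $j\geq0$.
Now sum the inequalities of Lemma~\ref{lem:ineq} over the list. In case (i),
the first three give $W\geq\omega+j$. In case (ii) we have $a^*=a=m$, and the
third and fifth give $W\geq\max\{2(m+n)/3,\ m/8+n\}+j$. This exceeds
$\omega-1+j$ because $m<2n+3$. So $j\leq9$ by~\eqref{eq:W}.

In (A), \eqref{eq:ratio} gives $\omega\leq7\mu/4+9$, so $W<7\mu/4+18$. In
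Range~3 we have $7z+\ell\geq7\mu/4-9/4$, and therefore $\tau\leq6$.
\end{proof}

\subsection{Phase II: packing the pieces}

\begin{claim}\label{claim:pack}
The pieces in the list can be packed into $K_{m,n}$ in such a way that the
graph $G$ of unused edges has all degrees divisible by $3$. Moreover, we can
ensure that $G$ satisfies condition (1) of Lemma~\ref{lem:decomp} with
$\Delta=20$ in situation (A), and condition (2) in situation (B).
\end{claim}

\begin{proof}[Proof in situation (A)]
Let $F$ be the disjoint union of the pieces. We partition its rows into $m$
classes and its columns into $n$ classes, and then identify each class with a
vertex of $K_{m,n}$. The residues in a class of columns must add up to $2$
modulo $3$. The same is required of a class of rows in case (i), whereas in
case (ii) they must add up to $1$.

Say that two rows \emph{conflict} if they lie in the same piece. Once the rows
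have been partitioned, say that two columns \emph{conflict} if they lie in the
same piece, or in two pieces having rows in a common class. If no class
contains a conflicting pair, then every piece is embedded injectively. Also, no
two pieces then share both a row and a column, so their images are
edge-disjoint. Our classes will have at most five elements. Since pieces have
at most eleven vertices, every vertex conflicts with a bounded number of
others.

Each piece in the list other than $T$ has a row and a column of residue $1$,
and contributes at most $8$ to $a=\mu$. Hence $F$ has at least $m/8$ rows and at
least $m/8$ columns of residue $1$.

We describe the partition of the columns, which is made after that of the rows.
Set aside $j$ disjoint conflict-free triples of columns of residue $1$, and
also the columns of residue $0$, of which there are at most twelve. The
residues of the other columns add up to exactly $2n$, so the number of those
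with residue $1$ is even. This number is large, and each of these columns
conflicts with only boundedly many others. By Dirac's theorem, they can be
split into non-conflicting pairs. These pairs, together with the single columns
of residue $2$, form $n$ classes. Now add each of the triples and columns that
were set aside to a different class, with which it has no conflict. This is
possible since $n$ is large.

In case (i), the rows are partitioned in the same way, without any triples
since $a=2m$. In case (ii), exactly $m$ rows have residue $1$ and none has
residue $2$. We start with these $m$ rows as singletons and add the at most
$24$ rows of residue $0$ as before.

Every vertex of $F$ has degree at most $4$, so the union of the packed pieces
has maximum degree at most $20$.
\end{proof}

\begin{proof}[Proof in situation (B)]
As $n$ is large, we are in Range~3 and $\tau$ is large. We first assign rows of
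$K_{m,n}$ to the $z+\ell$ copies of $Q_4$ and $E$, so that each row is used
twice in case (i) and once in case (ii). At the same time we arrange these
pieces in pairs, with at most one left over, so that paired pieces have no row
in common.

In case (ii), the pieces get disjoint sets of rows and any pairing will do. In
case (i), we have $z=\fl{m/2}\geq4$. Give the $i$th copy of $Q_4$ the rows
$2i-1,\dotsc,2i+2$, taken modulo $2z$, and pair it with the $(i+\fl{z/2})$th
copy for $1\leq i\leq\fl{z/2}$. If $m$ is odd, then $\ell=2$. We give the last
row to both copies of $E$, break up one pair, and pair its two members with the
copies of $E$. In each pair, identify the two columns of residue $1$. Note that
$z+\ell\equiv b\equiv j\pmod2$, so a piece is left over exactly when $j$ is odd.

Call between $13$ and $15$ copies of $T$ \emph{loose}, in such a way that the
others can be split into triples. Pack each triple on five rows and nine new
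columns as in Lemma~\ref{lem:five}, using all pairs $e$ of rows as evenly as
possible. For every $e$, this produces many columns whose neighbourhood so far
is exactly $e$. Call these columns \emph{plain}.

Next, form the following groups of columns:
\begin{itemize}
\item $\fl{j/2}$ groups, each consisting of three columns of degree $2$ from
loose pieces;
\item if $j$ is odd, one group consisting of the column of residue $1$ in the
left-over piece and a column of degree $2$ from a loose piece;
\item for each column of degree $3$ in a loose piece, a group containing only
that column.
\end{itemize}
At most $13$ columns of degree $2$ are needed, and we take them from distinct
pieces. We can therefore assign rows to the loose pieces so that the columns in
each group have disjoint neighbourhoods. Each group is then adjacent to at most
six rows. As $m\geq8$, we can identify all of its columns with a plain column
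whose pair avoids these rows, using a different plain column for each group. We
make no further identifications.

Only columns of distinct pieces with disjoint neighbourhoods have been
identified, so we have a packing. The residues meeting at a column add up to
exactly $2$, apart from a total excess of $3j$ which comes from the groups and
is a multiple of $3$ at each column. Since $b=2n+3j$, there are exactly $n$
columns. All rows of $T$ have residue $0$, so every degree in $G$ is divisible
by $3$. Finally, every set of six rows avoids some pair $e$, and many untouched
plain columns are adjacent in $G$ to exactly the rows outside $e$.
\end{proof}

\subsection{Phase III: completing the packing}

Let $h$ be the number of Kuratowski graphs in the list. The pieces have $9h+W$
edges in total, so the graph $G$ from Claim~\ref{claim:pack} has
$mn-W-9h=9(N-h)$ edges. Thus $G$ is divisible, and Lemma~\ref{lem:decomp}
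decomposes it into $N-h$ copies of $K_{3,3}$. Together with the $h$ Kuratowski
graphs, these form $N$ edge-disjoint non-planar subgraphs of $K_{m,n}$. \qed

\section{Proof of Theorem~\ref{thm:complete}}

In any piece $P$, the residues of all vertices add up to at most $5w(P)$.
Indeed, their sum is $2$ for an edge, $2w(P)$ for a subdivided $K_{3,3}$, and
$5+2(w(P)-1)$ for a subdivided $K_5$. So every decomposition of $K_n$ into
pieces has waste at least $\rho n/5$. By~\eqref{eq:waste}, the right-hand side
of~\eqref{eq:complete} is an upper bound for all $n$. In view of
Theorem~\ref{thm:gb}, two constructions finish the proof.

\begin{claim}
For $r\geq2$ we have $\xi(K_{9r+7})\geq(9r^2+13r+4)/2$.
\end{claim}

\begin{proof}
Take the vertex set $\mathbb Z_6\cup\{\infty\}\cup R$, where $|R|=9r$. By
Theorem~\ref{thm:gb}, the complete graph on $R\cup\{\infty\}$ contains
$r(9r+1)/2$ edge-disjoint non-planar subgraphs. Choose distinct vertices
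$u_i,v_i\in R$ for $i=0,1,2$. For each $i$, take the two copies of $K_{3,3}$
with sides
\[
\{i+1,i+2,i+3\},\ \{i,u_i,v_i\}\qquad\text{and}\qquad
\{i+4,i+5,i\},\ \{i+3,u_i,v_i\}.
\]
They share only the edge $\{i,i+3\}$. In the second copy, replace this edge by
the path $i,\infty,i+3$. The six resulting graphs use every edge inside
$\mathbb Z_6$, and every edge from $\mathbb Z_6$ to $\infty$, $u_i$ or $v_i$,
exactly once. The remaining edges form a $K_{6,9r-6}$, which decomposes into
$6r-4$ copies of $K_{3,3}$. The total is $r(9r+1)/2+6r+2$, as required.
\end{proof}

\begin{claim}
We have $\xi(K_{21})\geq22$, $\xi(K_{24})\geq29$ and $\xi(K_{27})\geq37$.
\end{claim}

\begin{proof}
Let $S$ be the set of the $15$ two-element subsets of
$\{x_i,y_i\mid i\in\mathbb Z_3\}$. The vertices of $K_{21}$ are the members of
$S$ and six further vertices $u_i,v_i$, where $i\in\mathbb Z_3$. For each of the
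six points, the five members of $S$ containing it span a $K_5$. These six copies
are edge-disjoint, and they use only edges between intersecting members of $S$.

For $i\in\mathbb Z_3$, assign triples to five members of $S$ as follows:
\begin{align*}
x_{i+1}x_{i+2}&\mapsto\{x_iy_0,\ x_iy_1,\ x_iy_2\},\\
y_iy_{i+1}&\mapsto\{x_0x_1,\ x_0x_2,\ x_1x_2\},\\
x_iy_j&\mapsto\{x_{i+1}y_{j+1},\ x_{i+2}y_{j+1},\ y_{j+1}y_{j+2}\}
\qquad(j\in\mathbb Z_3).
\end{align*}
Whenever $p\mapsto t$ in this list, take the copy of $K_{3,3}$ with sides $t$
and $\{p,u_i,v_i\}$. For fixed $i$, the five triples partition $S$, so no edge
at $u_i$ or $v_i$ is used twice. Every member of $S$ is assigned exactly one
triple and is disjoint from the three members of that triple. Furthermore, no
two members of $S$ lie in each other's triples. Hence these $15$ copies are
edge-disjoint from each other and from the copies of $K_5$. One more $K_{3,3}$
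on the vertices $u_i,v_i$ brings the total to $22$.

The other two bounds follow from $\xi(K_{3k+3})\geq\xi(K_{3k})+k$, which holds
because $K_{3k,3}$ decomposes into $k$ copies of $K_{3,3}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:decomp}}\label{sec:decomp}

Let $A$ be the set of rows of $G$. It suffices to partition the neighbourhood of
every column into triples so that each triple of rows is used by a multiple of
$3$ columns. Indeed, three columns using the same triple form a $K_{3,3}$ with
it.

We work in the vector space over $\mathbb F_3$ whose basis consists of the
triples in $A$. For a multiset $P$ of triples, let $[P]$ be the sum of its
members. A vector is \emph{balanced} if its coefficients add up to zero and, for
every row, the coefficients of the triples containing that row add up to zero.
A \emph{trade} on a set $U\subseteq A$ is a vector $[P]-[P']$, where $P$ and
$P'$ are partitions of $U$ into triples. Trades are balanced, and the negative
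of a trade is a trade. The idea of generating the null space by small trades
goes back to Graver and Jurkat~\cite{gj} and Wilson~\cite{wilson}.

\begin{lemma}\label{lem:trades}
Let $S\subseteq A$ with $|S|\geq7$. Every balanced vector supported on triples
in $S$ is a sum of at most $\binom{|S|}3$ trades on six-element subsets of $S$.
\end{lemma}

\begin{proof}
We calculate modulo the span of these trades, writing $[ec]$ for the triple
$e\cup\{c\}$. Let $c,d\in S$ be distinct. If $e$ and $f$ are disjoint pairs in
$S\setminus\{c,d\}$, then $[ec]+[fd]-[ed]-[fc]$ is a trade, so
$[ec]-[ed]=[fc]-[fd]$. As $|S|\geq7$, any two intersecting pairs in
$S\setminus\{c,d\}$ are both disjoint from a third. Hence
$\delta(c,d):=[ec]-[ed]$ does not depend on $e$.

Fix $o\in S$, and put $h(o)=0$ and $h(c)=\delta(c,o)$ for $c\neq o$. Choosing
$e$ to avoid $c$, $d$ and $o$ shows that $\delta(c,d)=h(c)-h(d)$. It follows
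that $[t]-\sum_{c\in t}h(c)$ does not change when one element of the triple $t$
is replaced, so it has the same value $\kappa$ for all triples $t$ in $S$. On
substituting $[t]=\kappa+\sum_{c\in t}h(c)$, every balanced vector becomes zero.

Thus the vector lies in the span of the trades. This span has a basis
consisting of at most $\binom{|S|}3$ trades, and all coefficients are $0$ or
$\pm1$.
\end{proof}

A \emph{block} is a set $g$ of three columns, together with a set $A_g$ of
common neighbours whose size is divisible by $3$. Suppose that we are given a
family of blocks with no column in two of them. Set aside the edges between $g$
and $A_g$ for all blocks $g$. The remaining neighbourhood of each column has
size divisible by $3$, and we partition it arbitrarily into triples. Let $D$ be
the multiset of all these triples. The number of triples of $D$ containing a
given row is congruent to its degree in $G$. Moreover,
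$3|D|=e(G)-3\sum_g|A_g|$ is divisible by $9$. So $[D]$ is balanced.

\begin{claim}\label{claim:absorb}
Suppose that $-[D]$ is a sum of trades which can be assigned to distinct blocks
so that the trade assigned to $g$ is a trade on a subset of $A_g$. Then $G$
decomposes into copies of $K_{3,3}$.
\end{claim}

\begin{proof}
If $g$ is assigned the trade $[P]-[P']$ on $U$, then let its three columns
partition $U$ as $P$, $P'$ and $P'$, and let them use one common partition of
$A_g\setminus U$. The triples used add up to $[P]+2[P']=[P]-[P']$. If $g$ is
assigned no trade, then its columns use one common partition of $A_g$ and
contribute zero. Together with $D$, all triples used add up to zero, as
required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Suppose first that (2) holds, with $C_2(k)=3\binom k3\binom k6$. For each set
$U$ of six rows in turn, choose $\binom k3$ blocks of previously unused columns
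with the same neighbourhood $A_g\supseteq U$. The result follows from
Lemma~\ref{lem:trades} with $S=A$ and Claim~\ref{claim:absorb}.

Now suppose that (1) holds. Below, \emph{bounded} means bounded in terms of
$\Delta$. Split all but at most two columns into groups of three. For each group
$g$, let $Z_g$ consist of the at most $3\Delta$ rows having a non-neighbour in
$g$, padded with at most two further rows so that $A_g:=A\setminus Z_g$ has size
divisible by $3$. A group that is adjacent to all rows needs no padding, because
its degrees are divisible by $3$. There are at most $\Delta|A|$ other groups, so
the padding can be chosen greedily with each row used at most $4\Delta+1$
times. Thus every row lies in a bounded number of sets $Z_g$, and hence in a
bounded number of triples of $D$.

Consequently, $D$ splits into a bounded number of families $M_1,\dotsc,M_q$,
each consisting of pairwise disjoint triples. Choose distinct blocks
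$g_1,\dotsc,g_q$. Let $D'$ consist of the members of $D$ that meet
$Z_{g_1}\cup\dotsb\cup Z_{g_q}$, and delete these members from the families
$M_i$. Then $D'$ has bounded size, and the set $U_i$ of rows covered by $M_i$ is
contained in $A_{g_i}$.

Divide $A$ into at most $2^q$ \emph{cells} according to membership in
$U_1,\dotsc,U_q$. Let $S$ consist of the rows covered by $D'$, together with at
most two further rows from each cell, chosen so that every cell has a multiple
of $3$ rows outside $S$. Then $S$ has bounded size. In each cell, fix a
partition of the rows outside $S$ into triples. Let $M_i'$ consist of those
fixed triples that lie in $U_i$, together with an arbitrary partition of
$U_i\cap S$ into triples. Then $[M_i']-[M_i]$ is a trade on $U_i$, which we
assign to $g_i$. Consider the balanced vector
\[
x:=[D]+\sum_{i=1}^q\big([M_i']-[M_i]\big)=[D']+\sum_{i=1}^q[M_i'].
\]
The coefficient in $x$ of a fixed triple is the number of sets $U_i$ containing
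its cell. Its rows are not covered by $D'$, so this is also the number of
members of $D$ containing any one of its rows, which is divisible by $3$. Hence
$x$ is supported on triples in $S$.

Enlarge $S$ to seven rows if it is smaller. By Lemma~\ref{lem:trades}, $-x$ is a
sum of a bounded number of trades on subsets of $S$. Only a bounded number of
sets $Z_g$ meet $S$. So if $C_1(\Delta)$ is large enough, then these trades can
be assigned to distinct blocks other than $g_1,\dotsc,g_q$ that satisfy
$S\subseteq A_g$. Since $-[D]=\sum_i([M_i']-[M_i])-x$,
Claim~\ref{claim:absorb} completes the proof.
\end{proof}

\end{document}
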